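\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\newcommand{\A}{\mathcal{A}}

\title{Maximum cliques in $B_2$-EPG graphs without a representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is $B_k$-EPG if it is the edge-intersection graph of grid paths with at most $k$ bends each. Bousquet and Heinrich proved in 2017 that a maximum clique of a $B_2$-EPG graph can be found in polynomial time when the paths are part of the input. Finding such paths is NP-hard. In this paper, we show that they are not needed. Given any vertex-weighted graph on $n$ vertices, our algorithm returns in time $O(n^{11})$ either a clique of maximum weight or a certificate that the graph is not $B_2$-EPG. The number of bends is best possible unless $\mathrm{P}=\mathrm{NP}$, since the problem is known to be APX-hard for three bends even when the paths are given.

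The algorithm extends the edge elimination of Raghavan and Spinrad to cliques of size at most $8$. We also show that eliminating edges is not enough for $B_2$-EPG graphs, while it is enough for $2$-track interval graphs.
\end{abstract}

\section{Introduction}

An \emph{EPG representation} of a graph assigns a path of the square grid to each vertex, so that two vertices are adjacent exactly when their paths have a grid edge in common. Golumbic, Lipshteyn and Stern~\cite{GLS} introduced these representations, with circuit layout as a motivation, and proved that every graph has one. A graph is \emph{$B_k$-EPG} if it has a representation in which no path turns more than $k$ times. For $k=0$ we obtain the interval graphs.

Recognizing $B_k$-EPG graphs is NP-complete for every fixed $k\geq 1$. This is due to Heldt, Knauer and Ueckerdt~\cite{HKU} for $k=1$, to Pergel and Rz\k{a}\.zewski~\cite{PR} for $k=2$, and to Sun, Xu and Yang~\cite{SXY} for $k\geq 3$. So an algorithm that needs a representation does not give an algorithm on the class of graphs itself. Following Raghavan and Spinrad~\cite{RS}, we call an algorithm \emph{robust} for a class if, on every input graph, it either solves the problem or correctly reports that the graph is not in the class.

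\paragraph{Maximum Clique problem and representations.}
For one bend, a maximum clique can be computed in polynomial time from a representation~\cite{GLS}, and Epstein, Golumbic and Morgenstern~\cite{EGM} observed that the graph alone suffices. For three bends, NP-completeness was stated in~\cite{PR}. Sun, Xu and Yang~\cite{SXY} recently proved that the problem is APX-hard even when the paths are given, using a family of graphs studied by Francis, Gon\c{c}alves and Ochem~\cite{FGO}.

For two bends, Bousquet and Heinrich~\cite{BH} gave a polynomial time algorithm that takes a representation as input. It tries $O(n^9)$ choices of intervals of the grid, and examines $O(n^6)$ subgraphs for each choice. To our knowledge, no polynomial time algorithm was known when only the graph is given.

In this paper, we give a robust algorithm that computes a maximum weight clique of a $B_2$-EPG graph in time $O(n^{11})$ (Theorem~\ref{th:main}). This removes the hypothesis of~\cite{BH} and also improves the running time. Thus, for every $k$, the complexity of Maximum Clique on $B_k$-EPG graphs does not depend on whether a representation is given: it is polynomial for $k\leq 2$ and APX-hard for $k\geq 3$. The algorithm lists $O(n^8)$ co-bipartite induced subgraphs such that every clique is contained in one of them. It never constructs any part of a representation. The paths appear only in the proof that it does not get stuck.

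\paragraph{Eliminating edges and small cliques.}
Our starting point is the robust algorithm of Raghavan and Spinrad~\cite{RS} for unit disk graphs, which has since been applied to other geometric classes~\cite{BGM,Grelier}. It repeatedly discards an edge whose common neighbors, along the remaining edges, induce a co-bipartite graph. We discard cliques of bounded size instead, in the manner of the $d$-collapses of Wegner~\cite{Wegner}. The main work is to prove that size $8$ is enough. For this we reuse several ideas of~\cite{BH}: the reduction to paths with exactly two bends, the description of adjacency along one line of the grid, and the fact that the paths using two given rows form a $2$-track interval graph.

In Section~\ref{sec:edges}, we show that the algorithm of~\cite{RS} fails on some $B_2$-EPG graph. We also show that it succeeds on all $2$-track interval graphs, for which the algorithm of K\"onig~\cite{Koenig} (see~\cite{FGO}) uses a representation.

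\section{Preliminaries}

A set of vertices is \emph{co-bipartite} if it is the union of two (possibly empty) cliques. A set $A$ is \emph{complete} to a set $B$ if every vertex of $A$ is adjacent to all the vertices of $B$ other than itself.

A \emph{line} is a row or a column. We write $a,b,c,d$ for rows, $\alpha,\beta,\gamma,\delta$ for columns, and $\ell,m,x,y,z$ for lines of either direction. All our statements remain true when rows and columns are exchanged. A \emph{segment} of a path is a maximal straight subpath, endpoints included. Two segments \emph{overlap} if their intersection has positive length. So two vertices are adjacent if and only if they have overlapping segments.

Let $G$ be a $B_2$-EPG graph. Allowing real coordinates, we can choose a representation such that:
\begin{enumerate}[label=(N\arabic*)]
\item every path has exactly two bends;
\item if two collinear segments of distinct paths have a common endpoint, then both paths bend at this point.
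\end{enumerate}
Indeed, we may assume that every path has an edge. Shorten all the paths at both ends, by pairwise distinct positive amounts smaller than $1/2$. If a path has fewer than two bends, attach a perpendicular segment at one or both of its ends. The new segment is alone on its line, so the graph is unchanged. We fix such a representation.

The middle segment of a path is its \emph{spine} and the two others are its \emph{arms}. A vertex \emph{uses} the three lines that carry its segments, and $V_\ell$ is the set of vertices that use $\ell$. For two distinct parallel lines $\ell,m$, the set $X_{\ell m}=V_\ell\cap V_m$ is called a \emph{class}. Each vertex belongs to exactly one class, given by its arms. We use the following facts without further mention. Adjacent vertices have a common line. The three lines of a vertex are not all parallel. A vertex that uses two perpendicular lines bends at their crossing. Two vertices with the same three lines have the same spine, so they are adjacent.

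Two vertices of $V_\ell$ form a \emph{claw pair on $\ell$} if their segments on $\ell$ meet in a single point, at which both paths bend to the same side of $\ell$. They \emph{touch on $\ell$} if they overlap on $\ell$ or form a claw pair on $\ell$. Vertices that touch are adjacent. Two adjacent vertices of $V_\ell$ that do not touch on $\ell$ form a pair \emph{split on $\ell$}. Touching corresponds to the intersection of typed intervals in~\cite{BH}, and the next lemma is a variant of Lemma~2 of that paper.

\begin{lemma}\label{lem:split}
If $u,u'$ are split on $\ell$, then they belong to a common class $X_{\ell m}$. Their segments on $\ell$ are disjoint, and their spines lie on distinct lines.
\end{lemma}
\begin{proof}
The two paths overlap on some line $m\neq\ell$. If $m$ is perpendicular to $\ell$, then both bend at $\ell\cap m$, to the same side of $\ell$, and so they touch on $\ell$. Hence $m$ is parallel to $\ell$. If the segments on $\ell$ had a common endpoint, then by (N2) both paths would bend there, towards $m$, and again they would touch. So these segments are disjoint. Each of them contains an endpoint of the corresponding spine, which gives the last assertion.
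\end{proof}

\begin{lemma}\label{lem:gap}
Let $u,u'$ be a split pair or a claw pair on $\ell$. The vertices that touch both $u$ and $u'$ on $\ell$ form a clique.
\end{lemma}
\begin{proof}
For a split pair, all these vertices contain the gap between the two segments. For a claw pair, let $p$ be the common point. The paths of $u$ and $u'$ leave $p$ in three directions altogether. A vertex touching both passes straight through $p$, or bends at $p$ to the same side as $u$ and $u'$. So it leaves $p$ in two of these three directions, and any two such vertices overlap. (This is a claw clique in the sense of~\cite{GLS}.)
\end{proof}

\section{Links and selections}

\subsection{Eliminating small cliques}

In this subsection $G$ is an arbitrary graph and $s\geq 2$ is fixed. An \emph{$s$-family} of $G$ is a non-empty family $\A$ of cliques of size at most $s$ that is closed under taking subsets. In particular $\emptyset\in\A$. The \emph{link} of $T\in\A$ is
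\[
L(T)=\{v\notin T : \text{every subset of $T\cup\{v\}$ of size at most $s$ belongs to $\A$}\}.
\]
The link of $T$ is complete to $T$, and $L(T')\subseteq L(T)$ whenever $T\subseteq T'$. We say that $\A$ is \emph{reducible} if some member of $\A$ has a link that is co-bipartite in $G$. For $s=2$, the following lemma is essentially the algorithm of~\cite{RS}.

\begin{lemma}\label{lem:algo}
Given a graph $G$ with non-negative vertex weights, one can compute in time $O(n^{s+3})$ either an $s$-family that is not reducible, or a maximum weight clique together with $O(n^s)$ co-bipartite sets such that every clique is contained in one of them.
\end{lemma}
\begin{proof}
Let $\A$ be initially the family of all cliques of size at most $s$. As long as some $T\in\A$ has a co-bipartite link, record the set $T\cup L(T)$ and delete from $\A$ all the sets containing $T$. Each recorded set is co-bipartite, since $T$ is a clique complete to $L(T)$. There are $O(n^s)$ steps. If $\A$ is not empty at the end, then it is an $s$-family that is not reducible.

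Assume that $\A$ becomes empty, and let $Q$ be a clique. Consider the first step at which a subset of $Q$ is deleted. The set $T$ chosen at this step is contained in $Q$. Just before the step, all the subsets of $Q$ of size at most $s$ are in $\A$, so $Q\subseteq T\cup L(T)$. It is therefore enough to compute a maximum weight clique in each recorded set. This is a maximum weight independent set in a bipartite graph, which is given by one minimum cut computation in time $O(n^3)$.

To run the elimination, keep pointers between each pair $(T,v)$ and the at most $2^{s+1}$ subsets of $T\cup\{v\}$. All the deletions and all the updates of links then take total time $O(n^{s+1})$. We test whether $L(T)$ is co-bipartite, in time $O(n^2)$, at the beginning and each time it loses a vertex. This makes at most $n+1$ tests for each $T$.
\end{proof}

\subsection{Selecting vertices}\label{sec:select}

From now on, and until the end of Section~\ref{sec:main}, $G$ is a $B_2$-EPG graph and $\A$ is an $8$-family of $G$. The members of $\A$ are called \emph{alive}. We look for an alive set $T$ with a co-bipartite link by starting from $T=\emptyset$ and adding vertices.

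A set $S$ disjoint from $T$ is \emph{available} if $T\cup S$ is alive. To \emph{select} $S$ is to replace $T$ by $T\cup S$. We always denote by $R$ the link of the current set $T$, and we put $R_\ell=R\cap V_\ell$. If $|T|\leq 7$, the available vertices are those of $R$. When a lemma allows us to select at most $j$ vertices, it is assumed that $|T|+j\leq 8$.

The set $R$ can only shrink. So once a part of $R$ is a clique, or is complete to another part, this remains true. The definition of a link also gives the following rule, which justifies all our extremal choices: \emph{if $v\in R$, then $v$ together with any $7$ or fewer selected vertices is alive.} For instance, if we select a pair $\{u,u'\}$ and $v$ is still in $R$ afterwards, then $\{u,v\}$ and $\{u',v\}$ were available when this pair was chosen.

An alive pair whose vertices have exactly two common lines is called a \emph{double pair}. Our first lemma deals with a single line.

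\begin{lemma}\label{lem:line}
Let $S\subseteq V_\ell$.
\begin{enumerate}[label=(\alph*)]
\item If no available pair of $S$ is split on $\ell$, then we can make $S\cap R$ a clique by selecting at most two vertices.
\item If no alive pair is split, no double pair is a claw pair, and $S\cap R\neq\emptyset$, then we can make $S\cap R$ a clique by selecting one vertex of $S$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that $\ell$ is a row and that $S\cap R\neq\emptyset$. Select a vertex $u\in S\cap R$ whose segment on $\ell$ has the leftmost right endpoint $p$. Every remaining $v\in S\cap R$ touches $u$ on $\ell$. By the choice of $u$, either $v$ contains a piece of $\ell$ immediately to the left of $p$, or $v$ forms a claw pair with $u$ at $p$. The vertices of the first kind form a clique.

(a) If there is a vertex $u'$ of the second kind, select it. The remaining vertices of $S\cap R$ touch both $u$ and $u'$, and we apply Lemma~\ref{lem:gap}.

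(b) A claw pair has at least two common lines. So every vertex of the second kind has the same three lines as $u$, and these vertices form a clique. Let $v$ be of the first kind and $v'$ of the second kind. If the segment of $v$ extends beyond $p$, then it overlaps $v'$. Otherwise $v$ bends at $p$ by (N2). If it bends to the same side as $u$, then it touches $v'$. If not, then $u,v$ form a claw pair on the column through $p$, so $v$ has the same three lines as $u$ and $v'$. In all cases $v$ and $v'$ are adjacent.
\end{proof}

The next lemma takes care of the vertices with three prescribed lines.

\begin{lemma}\label{lem:triple}
Let $F$ be the set of vertices that use three given lines. By selecting at most two vertices of $F$, and at least one if $F\cap R\neq\emptyset$, we can ensure the following. Every $v\in R$ is complete to $F\cap R$, unless $v$ forms a split pair with a selected vertex of $F$. In particular, $F\cap R$ is complete to the vertices of $R$ outside the class containing $F$.
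\end{lemma}
\begin{proof}
Say that the lines are $a,b,\alpha$ and that $F\cap R\neq\emptyset$. The vertices of $F$ have the same spine, and each of their arms points left or right. We first arrange that each $\ell\in\{a,b\}$ satisfies one of the following:
\begin{enumerate}[label=(\roman*)]
\item two selected vertices of $F$ have opposite arms on $\ell$;
\item the arm on $\ell$ of some selected vertex of $F$ is contained in the arm on $\ell$ of every vertex of $F\cap R$.
\end{enumerate}
If an available pair of $F$ has opposite arms on both rows, select it.

Otherwise, suppose that an available pair of $F$ has opposite arms on one row, say $a$. Among the pairs with this property, select one containing a vertex whose arm on $b$ is as short as possible. Any remaining $f\in F\cap R$ is opposite on $a$ to one of the two selected vertices, and the pair that they form was available. So the three arms on $b$ have the same direction, and (ii) holds for $b$.

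Finally, if no available pair of $F$ has opposite arms on either row, select a vertex of $F\cap R$ with a shortest arm on $a$. Then, if $F\cap R$ is not empty, select one with a shortest arm on $b$. Now (ii) holds for both rows.

Let $v\in R$ be split with no selected vertex of $F$, and let $f\in F\cap R$ be distinct from $v$. If $v$ uses neither $a$ nor $b$, then it overlaps the common spine, so it is adjacent to $f$. Assume that $v$ uses $\ell\in\{a,b\}$. Then $v$ touches the selected vertices of $F$ on $\ell$. In case (i), these two vertices form a claw pair on $\ell$ which $f$ touches too, and Lemma~\ref{lem:gap} applies. In case (ii), $v$ overlaps an arm contained in the arm of $f$, or it bends into the common spine. So $v$ is adjacent to $f$. The last assertion follows from Lemma~\ref{lem:split}.
\end{proof}

A class may contain an arbitrarily large complete graph minus a perfect matching, so we cannot hope to turn it into a clique. We divide it into two cliques instead. The idea comes from the theorem of Gy\'arf\'as and Lehel~\cite{GL} that pairwise intersecting $2$-track intervals can be pierced by two points. Here the two points have to be determined by a pair of vertices.

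\begin{lemma}\label{lem:class}
Let $X=X_{ab}$ and assume that some available pair of $X$ is split on $b$. By selecting such a pair and at most one more vertex, we can obtain a set $K\subseteq X$ such that $R_b\setminus K$ is a clique, and $K\cap R$ is a clique complete to $R_a\setminus X$.
\end{lemma}
\begin{proof}
For $\ell\in\{a,b\}$ and $v\in V_\ell$, let $I_\ell(v)$ be the segment of $v$ on $\ell$, from which we remove every endpoint where the path bends away from the other row of $\{a,b\}$. If $v\in X$, nothing is removed. By (N2), a vertex $v\in X$ touches $v'\in V_\ell$ on $\ell$ if and only if $I_\ell(v)$ meets $I_\ell(v')$. By Lemma~\ref{lem:split}, it follows that:
\begin{itemize}
\item two vertices of $X$ are adjacent if and only if their intervals meet on $a$ or on $b$;
\item $v\in X$ and $v'\in V_\ell\setminus X$ are adjacent if and only if their intervals meet on $\ell$.
\end{itemize}
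Let $\prec$ be a linear order of $X$ in which the right endpoints of the intervals $I_a(v)$ are non-decreasing. Among the available pairs $u'\prec u$ of $X$ with disjoint intervals on $b$, choose one with $u$ minimum. We assume that $I_b(u')$ lies to the left of $I_b(u)$, the other case being symmetric. Subject to all this, choose $u'$ so that the right endpoint $q$ of $I_b(u')$ is leftmost. Let $p$ be the right endpoint of $I_a(u)$, and select $u$ and $u'$.

\begin{claim}\label{cl:two}
Every $v\in X\cap R$ satisfies $p\in I_a(v)$ or $q\in I_b(v)$.
\end{claim}
\begin{proof}
Assume first that $v\prec u$. The pair $\{u',v\}$ was available, so $I_b(v)$ meets $I_b(u')$ by the choice of $u$. The pair $\{u,v\}$ was available, so $I_b(v)$ does not end before $q$ by the choice of $u'$. Thus $q\in I_b(v)$.

Assume now that $u\prec v$ and $p\notin I_a(v)$. Then $I_a(v)$ lies to the right of $p$, and it misses both $I_a(u)$ and $I_a(u')$. So $I_b(v)$ meets both $I_b(u')$ and $I_b(u)$, and it contains $q$.
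\end{proof}

Let $K=\{v\in X: q\notin I_b(v)\}$. By the claim, $K\cap R$ is a clique. The vertices of $R_b\setminus X$ touch both $u$ and $u'$ on $b$. So they form a clique by Lemma~\ref{lem:gap}, and their intervals on $b$ contain $q$. Hence $R_b\setminus K$ is a clique.

If $K\cap R$ is not empty, select a vertex $u''$ of this set such that the left endpoint $p'$ of $I_a(u'')$ is rightmost. We have $p'\leq p$, and the interval on $a$ of every remaining vertex of $K\cap R$ contains $[p',p]$. If $v\in R_a\setminus X$, then $I_a(v)$ meets $I_a(u)$ and $I_a(u'')$. It has a point at most $p$ and a point at least $p'$, so it meets $[p',p]$. Thus $v$ is complete to $K\cap R$.
\end{proof}

We end this section by describing what can be achieved on two rows once a split pair has been selected.

\begin{lemma}\label{lem:rows}
Assume that $T$ contains a pair $u,u'$ of $X_{ab}$ split on $b$. By selecting at most three more vertices, we can obtain a set $K$ of vertices with horizontal arms such that, in the partition of $R_a\cup R_b$ into
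\[
C=R_a\setminus K \qquad\text{and}\qquad D=(R_a\cap K)\cup(R_b\setminus R_a),
\]
the set $C$ is a clique and one of the following holds:
\begin{enumerate}[label=(\Roman*)]
\item $D$ is a clique;
\item the new selected vertices include a pair $t,t'$ split on $a$, in a class $X_{ad}$ with $d\neq b$ and with spines on columns $\gamma,\delta$. Moreover $R$ contains a vertex $f$ with lines $\{b,\gamma,\delta\}$ and a vertex $g\in X_{ad}$ that uses neither $\gamma$ nor $\delta$.
\end{enumerate}
If we are given a class containing an available pair split on $a$, we can require that such a pair of this class is selected, and that it is the pair $t,t'$ in case \textup{(II)}.
\end{lemma}
\begin{proof}
By Lemmas~\ref{lem:split} and~\ref{lem:gap}, the set $R_b\setminus R_a$ is a clique. If no available pair is split on $a$, apply Lemma~\ref{lem:line}(a) to $V_a$ and take $K=\emptyset$.

Otherwise, let $X_{ad}$ be any class containing such a pair, where possibly $d=b$. Lemma~\ref{lem:class} selects a pair $t,t'$ of $X_{ad}$ split on $a$ and at most one more vertex. It gives $K\subseteq X_{ad}$ such that $C$ is a clique and $K\cap R$ is a clique complete to $R_d\setminus X_{ad}$.

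If $D$ is not a clique, there are non-adjacent vertices $g\in K\cap R$ and $f\in R_b\setminus R_a$. Then $f$ does not use $d$, and in particular $d\neq b$. So $f$ overlaps the spines of $t$ and $t'$, and its lines are $b,\gamma,\delta$. If $g$ used $\gamma$ or $\delta$, it would have the same spine as $t$ or $t'$ and would be adjacent to $f$.
\end{proof}

\section{Maximum clique in $B_2$-EPG graphs}\label{sec:main}

Our goal in this section is the following statement, which says that the elimination of Lemma~\ref{lem:algo} never gets stuck for $s=8$.

\begin{theorem}\label{th:red}
Every $8$-family of a $B_2$-EPG graph is reducible.
\end{theorem}

The proof goes through a list of configurations. For each of them, we show that if it is alive and the previous ones are not, then at most $8$ selections make $R$ co-bipartite. Each case starts afresh from $T=\emptyset$.

\subsection{Families with a split pair}

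Let $u,u'\in X_{ab}$ be split on $b$, with spines on columns $\alpha$ and $\beta$ respectively. A common neighbor of $u$ and $u'$ that uses neither $a$ nor $b$ must use both $\alpha$ and $\beta$. Such vertices are not covered by Lemma~\ref{lem:rows}, and they lead to three configurations. Each one is an alive set, and is considered up to exchanging rows and columns.
\begin{itemize}
\item \emph{Type 1:} a set $\{u,u',t,t',f\}$, where $t,t'$ is a pair split on $a$ in a class $X_{ad}$ with $d\neq b$, the columns $\gamma,\delta$ of its spines satisfy $\{\gamma,\delta\}\neq\{\alpha,\beta\}$, and $f$ has lines $\{b,\gamma,\delta\}$.
\item \emph{Type 2:} a set $\{u,u',w,h\}$, where $w$ has lines $\{c,\alpha,\beta\}$ with $c\notin\{a,b\}$, and $h$ belongs to $X_{ac}\cup X_{bc}$ and uses neither $\alpha$ nor $\beta$.
\item \emph{Type 3:} a set $\{u,u',w\}$, where $w$ has lines $\{c,\alpha,\beta\}$ with $c\notin\{a,b\}$.
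\end{itemize}

\begin{lemma}\label{lem:t1}
If there is a configuration of type 1, then $\A$ is reducible.
\end{lemma}
\begin{proof}
Select $u,u',f$, and apply Lemma~\ref{lem:rows} with the class $X_{ad}$. Every vertex of $X_{ad}$ adjacent to $f$ uses $\gamma$ or $\delta$. So the new selected pair, which we call $t,t'$ again, has its spines on $\gamma$ and $\delta$, and case (II) cannot occur. Hence $C$ and $D$ are cliques.

A vertex of $R\cap X_{\alpha\beta}$ cannot use both $\gamma$ and $\delta$. Since it is adjacent to $t$ and $t'$, it uses $a$ or $d$. It follows that $D$ contains no vertex of $X_{\alpha\beta}$. It also follows that $R\setminus(C\cup D)$ is contained in the set $F$ of vertices with lines $\{d,\alpha,\beta\}$. Apply Lemma~\ref{lem:triple} to $F$. Then $R$ is the union of the cliques $C$ and $D\cup(F\cap R)$. We have selected at most $3+3+2=8$ vertices.
\end{proof}

\begin{lemma}\label{lem:t2}
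If there is a configuration of type 2, then $\A$ is reducible.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:t1}, we may assume that there is no configuration of type 1. Choose the configuration of type 2 with $h\in X_{ac}$ if this is possible. Let $e\in\{a,b\}$ be the row of $h$ other than $c$, and select $u,u',h$.

Every vertex of $R\cap X_{\alpha\beta}$ is adjacent to $h$, so it uses $c$ or $e$. Thus $R\setminus(R_a\cup R_b)$ is contained in the set $F$ of vertices with lines $\{c,\alpha,\beta\}$. Apply Lemma~\ref{lem:triple} to $F$. Since $w\in F\cap R$, some vertex $w'$ of $F$ is selected. Then apply Lemma~\ref{lem:rows}. We have selected at most $3+2+3=8$ vertices.

Suppose that case (II) occurs. The alive set $\{u,u',t,t',f\}$ is not of type 1, so $\{\gamma,\delta\}=\{\alpha,\beta\}$. Then $f\in R\cap X_{\alpha\beta}$ uses $b$, which gives $e=b$. The vertex $g$ is adjacent to $w'$ and uses neither $\alpha$ nor $\beta$, so $g\in X_{ac}$. Now $\{u,u',w',g\}$ is a configuration of type 2 that contradicts our choice.

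So $C$ and $D$ are cliques. The clique $F\cap R$ is complete to $R$, except possibly to the vertices with lines $\{e,\alpha,\beta\}$. These vertices are not in $K$. So they all belong to $C$ if $e=a$, and they all belong to $D$ if $e=b$. Adding $F\cap R$ to the other one of the two cliques shows that $R$ is co-bipartite.
\end{proof}

\begin{lemma}\label{lem:t3}
If there is a configuration of type 3, then $\A$ is reducible.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:t2}, we may assume that there is no configuration of type 2. Select $u,u',w$. A vertex of $R$ using neither $\alpha$ nor $\beta$ would use $c$ and one of $a,b$, giving a configuration of type 2. So $R=R_\alpha\cup R_\beta$.

We claim that every available pair split on $\alpha$ or on $\beta$ lies in $X_{\alpha\beta}$. Otherwise, by symmetry, there is an available split pair $t,t'$ in a class $X_{\alpha\gamma}$ with $\gamma\neq\beta$. Both vertices are adjacent to $u'$, whose lines are $a,b,\beta$. Their spines lie on distinct rows, so these rows are $a$ and $b$. Now $u'$ uses the rows of both spines and a column outside $\{\alpha,\gamma\}$, while $w$ belongs to $X_{\alpha\beta}$ and uses neither $a$ nor $b$. So $\{t,t',u',w\}$ is a configuration of type 2 with rows and columns exchanged, a contradiction.

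If no available pair is split on $\alpha$ or $\beta$, apply Lemma~\ref{lem:line}(a) to $V_\alpha$ and then to $V_\beta$. This makes $R$ co-bipartite with at most $3+2+2$ selected vertices. Otherwise, select such a pair and apply Lemma~\ref{lem:rows} to the columns $\alpha,\beta$. The claim excludes case (II). So $R=C\cup D$ is co-bipartite, with at most $3+2+3=8$ selected vertices.
\end{proof}

\begin{lemma}\label{lem:hassplit}
If some alive pair is split, then $\A$ is reducible.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:t3}, we may assume that there is no configuration of type 3. Select a split pair $u,u'$, with the notation above. Then $R=R_a\cup R_b$. Apply Lemma~\ref{lem:rows}. In case (II) the set $\{t,t',f\}$ would be of type 3. So $R=C\cup D$ is co-bipartite, with at most $5$ selected vertices.
\end{proof}

\subsection{General families}

By Lemma~\ref{lem:hassplit}, it remains to treat the case where no alive pair is split. In this case Lemma~\ref{lem:line}(a) applies to every line, and Lemma~\ref{lem:triple} makes $F\cap R$ complete to the whole of $R$.

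\begin{lemma}\label{lem:double}
If no alive pair is split and there is a double pair, then $\A$ is reducible.
\end{lemma}
\begin{proof}
For a double pair $u,u'$, we denote the lines of $u$ by $\ell,m,x$ and the lines of $u'$ by $\ell,m,y$. We call $x$ and $y$ the \emph{private} lines of the pair. Once $u,u'$ are selected, let $W=R\setminus(R_\ell\cup R_m)$. Every vertex of $W$ uses $x$, $y$ and a \emph{third line} outside $\{\ell,m\}$. If $W$ is complete to $R$, and $R_\ell$ and $R_m$ are cliques, then $R$ is co-bipartite.

\medskip\noindent\emph{Case 1: some double pair has parallel private lines.}
Select such a pair $u,u'$, with $\ell$ parallel to $m$ if this is possible.

Assume first that there is an available pair of $W$ with distinct third lines $z,z'$. It is a double pair with parallel common lines $x,y$ and parallel private lines $z,z'$. So $\ell$ and $m$ are parallel by our choice, and the four distinct lines $\ell,m,z,z'$ are all perpendicular to $x$. Select this pair. A vertex of $R$ using neither $x$ nor $y$ would use $z$, $z'$ and one of $\ell,m$, which is impossible. So $R=R_x\cup R_y$, and we apply Lemma~\ref{lem:line}(a) to $V_x$ and to $V_y$.

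Assume now that there is no such pair. If $W\neq\emptyset$, apply Lemma~\ref{lem:triple} to the three lines of a vertex of $W$. A vertex with these lines is selected, so all the remaining vertices of $W$ have these lines. Thus $W$ is complete to $R$, and we apply Lemma~\ref{lem:line}(a) to $V_\ell$ and to $V_m$. In both situations, at most $2+2+4=8$ vertices are selected.

\medskip\noindent\emph{Case 2: every double pair has perpendicular private lines.}
Select a double pair $u,u'$, which is a claw pair if this is possible. If $W$ contains a vertex, with third line $z$, apply Lemma~\ref{lem:triple} to the lines $x,y,z$. If $W$ still contains a vertex with a third line $z'\neq z$, apply it again to $x,y,z'$. In that event $z$ and $z'$ are the private lines of a double pair of selected vertices, so they are perpendicular. No remaining vertex of $W$ has yet another third line, since this line would be perpendicular to both $z$ and $z'$. So $W$ is complete to $R$, and at most $6$ vertices have been selected.

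If $u,u'$ is a claw pair, say on $\ell$, then $R_\ell$ is a clique by Lemma~\ref{lem:gap}, and we apply Lemma~\ref{lem:line}(a) to $V_m$. Otherwise no double pair is a claw pair, and Lemma~\ref{lem:line}(b) makes each of $R_\ell$ and $R_m$ a clique with at most one selection. In both situations, at most $8$ vertices are selected.
\end{proof}

\begin{lemma}\label{lem:linear}
If no alive pair is split and there is no double pair, then $\A$ is reducible.
\end{lemma}
\begin{proof}
Every alive pair has exactly one or exactly three common lines, and Lemma~\ref{lem:line}(b) always applies. We may assume that $R\neq\emptyset$. Choose $\ell$ with $R_\ell\neq\emptyset$, and make $R_\ell$ a clique by selecting one vertex, with lines $\ell,x,x'$. If $R=R_x\cup R_{x'}$, two more selections make $R$ co-bipartite. Otherwise, select a vertex of $R$ that uses neither $x$ nor $x'$. It uses $\ell$ and two new lines $y,y'$.

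Every vertex of $R\setminus R_\ell$ now uses exactly one of $x,x'$ and exactly one of $y,y'$. With at most four selections, make $R_x$, $R_{x'}$, $R_y$ and $R_{y'}$ cliques. Partition $R\setminus R_\ell$ into the set $Q$ of vertices that use $x,y$ or $x',y'$, and the set $Q'$ of vertices that use $x,y'$ or $x',y$. A vertex of $Q$ and a vertex of $Q'$ share one of the four lines, so $Q$ is complete to $Q'$.

If $Q\neq\emptyset$, let $z$ be the remaining line of one of its vertices. Note that $z\notin\{\ell,x,x',y,y'\}$. Apply Lemma~\ref{lem:line}(b) to $Q\cap V_z$. By symmetry, say that the selected vertex $g$ has lines $x,y,z$. A vertex of $Q\cap R$ that uses $x,y$ has two lines in common with $g$, hence three. A vertex of $Q\cap R$ that uses $x',y'$ can only share $z$ with $g$. So $Q\cap R\subseteq V_z$, and $Q\cap R$ is a clique. In the same way, at most one more selection makes $Q'\cap R$ a clique.

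Then $R_\ell$ and $R\setminus R_\ell$ are cliques, and at most $2+4+2=8$ vertices have been selected.
\end{proof}

Lemmas~\ref{lem:hassplit}, \ref{lem:double} and~\ref{lem:linear} cover all the cases, so Theorem~\ref{th:red} is proved. Our main result follows.

\begin{theorem}\label{th:main}
There is an algorithm which, given an $n$-vertex graph $G$ with non-negative vertex weights, returns in time $O(n^{11})$ either a maximum weight clique of $G$ or a certificate that $G$ is not a $B_2$-EPG graph. In the first case, it also returns $O(n^8)$ co-bipartite sets such that every clique of $G$ is contained in one of them.
\end{theorem}
\begin{proof}
Run the algorithm of Lemma~\ref{lem:algo} with $s=8$. If it returns an $8$-family that is not reducible, then $G$ is not $B_2$-EPG by Theorem~\ref{th:red}. This family is the certificate, and it can be checked in polynomial time.
\end{proof}

\section{Edge elimination and $2$-track graphs}\label{sec:edges}

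It is natural to ask whether the original algorithm of Raghavan and Spinrad, that is the case $s=2$, would have been enough. The answer is negative.

\begin{proposition}
The graph $K_{3,3,3}$ is $B_2$-EPG, and it has a $2$-family that is not reducible.
\end{proposition}
\begin{proof}
We describe each path by its ends and bends, in Cartesian coordinates:
\[
\begin{array}{ll}
u_1: (-2,0),(-6,0),(-6,1),(1,1), \qquad & w_1: (-3,2),(-3,0),(3,0),(3,2),\\
u_2: (2,1),(3,1),(3,2),(-5,2), & w_2: (-7,2),(-7,1),(7,1),(7,2),\\
u_3: (-1,0),(7,0),(7,2),(4,2), & w_3: (-6,0),(-6,2),(6,2),(6,0).
\end{array}
\]
Let $v_i$ be the mirror image of $u_i$ in the vertical axis. Each $w_i$ is its own mirror image. The $u_i$ use distinct columns and have disjoint segments on each row, so they are independent, and so are the $v_i$. The $w_i$ are independent since no two of them share a line.

The pairs $u_1v_3$, $u_3v_3$, $u_1w_1$, $u_3w_1$ overlap on row $0$. The pairs $u_1v_1$, $u_1v_2$, $u_1w_2$, $u_2w_2$ overlap on row $1$. The pairs $u_2v_2$, $u_2v_3$, $u_2w_3$, $u_3w_3$ overlap on row $2$. The pairs $u_1w_3$, $u_2w_1$, $u_3w_2$ overlap on columns $-6$, $3$, $7$ respectively. Together with their mirror images, these are all the edges of $K_{3,3,3}$.

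In the family of all cliques of size at most $2$, every link contains one of the three parts. So no link is co-bipartite.
\end{proof}

In a \emph{$2$-track interval graph}, each vertex $v$ has a closed interval $I_a(v)$ on a line $a$ and a closed interval $I_b(v)$ on a line $b$, and two vertices are adjacent when their intervals meet on $a$ or on $b$. For these graphs, edges are enough.

\begin{proposition}
Every $2$-family of a $2$-track interval graph is reducible. Hence a maximum weight clique of such a graph can be computed robustly in time $O(n^5)$.
\end{proposition}
\begin{proof}
Assume first that some pair of the family has disjoint intervals on $b$. Choose $u,u',p,q$ as in the proof of Lemma~\ref{lem:class}, with $T=\emptyset$ and $X$ the whole vertex set. The proof of Claim~\ref{cl:two} uses only the $2$-track adjacency rule and the fact that $\{u,v\}$ and $\{u',v\}$ belong to the family. So every vertex of $L(\{u,u'\})$ contains $p$ on $a$ or $q$ on $b$, and this link is co-bipartite.

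Assume now that there is no such pair. If the family is $\{\emptyset\}$, then $L(\emptyset)$ is empty. Otherwise, among the singletons $\{u\}$ of the family, take one for which $I_b(u)$ has the leftmost right endpoint. Every vertex of $L(\{u\})$ contains this endpoint, so the link is a clique. The algorithm is given by Lemma~\ref{lem:algo}.
\end{proof}

We have not determined the smallest $s$ such that all the $s$-families of $B_2$-EPG graphs are reducible. Our results show that $3\leq s\leq 8$. Any improvement of the upper bound would lower the exponent in Theorem~\ref{th:main} without changing the algorithm.

\begin{thebibliography}{99}

\bibitem{BGM} \'E.~Bonnet, N.~Grelier and T.~Miltzow. Maximum clique in disk-like intersection graphs. arXiv:2003.02583, 2020.

\bibitem{BH} N.~Bousquet and M.~Heinrich. Computing maximum cliques in $B_2$-EPG graphs. In \emph{WG 2017}. arXiv:1706.06685.

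\bibitem{EGM} D.~Epstein, M.~C. Golumbic and G.~Morgenstern. Approximation algorithms for $B_1$-EPG graphs. In \emph{WADS 2013}.

\bibitem{FGO} M.~C. Francis, D.~Gon\c{c}alves and P.~Ochem. The maximum clique problem in multiple interval graphs. \emph{Algorithmica} 71, 2015. arXiv:1201.0043.

\bibitem{GLS} M.~C. Golumbic, M.~Lipshteyn and M.~Stern. Edge intersection graphs of single bend paths on a grid. \emph{Networks} 54:130--138, 2009.

\bibitem{Grelier} N.~Grelier. Computing a maximum clique in geometric superclasses of disk graphs. \emph{Journal of Combinatorial Optimization}, 2022. arXiv:2007.03492.

\bibitem{GL} A.~Gy\'arf\'as and J.~Lehel. A Helly-type problem in trees. In \emph{Combinatorial Theory and its Applications}, North-Holland, 1970.

\bibitem{HKU} D.~Heldt, K.~Knauer and T.~Ueckerdt. Edge-intersection graphs of grid paths: the bend-number. \emph{Discrete Applied Mathematics} 167, 2014.

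\bibitem{Koenig} F.~G. K\"onig. \emph{Sorting with objectives}. PhD thesis, Technische Universit\"at Berlin, 2009.

\bibitem{PR} M.~Pergel and P.~Rz\k{a}\.zewski. On edge intersection graphs of paths with 2 bends. \emph{Discrete Applied Mathematics} 226, 2017. arXiv:1711.05096.

\bibitem{RS} V.~Raghavan and J.~Spinrad. Robust algorithms for restricted domains. \emph{Journal of Algorithms} 48, 2003.

\bibitem{SXY} B.~Sun, S.-J. Xu and Y.~Yang. Recognizing $B_k$-EPG graphs and bipartite $d$-interval graphs. arXiv:2612.25918, 2026.

\bibitem{Wegner} G.~Wegner. $d$-collapsing and nerves of families of convex sets. \emph{Archiv der Mathematik} 26, 1975.

\end{thebibliography}

\end{document}
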